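\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\HH}{HH}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
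\newcommand{\fl}{\mathfrak l}
\newcommand{\ZA}{\mathbb ZA_\infty^\infty}

\begin{document}

\title[Components of type $\ZA$ come from surfaces]{Auslander--Reiten components of type $\ZA$ come from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a gentle algebra, most arcs of the associated surface lie in Auslander--Reiten components of type $\ZA$. We prove a converse for every finite-dimensional Iwanaga--Gorenstein algebra $A$, whatever its representation type. Any finite family of components of type $\ZA$ of the perfect derived category of $A$ is obtained from arcs on a graded surface, possibly with orbifold points, through an exact functor defined on the perfect derived category of a graded skew-gentle algebra. The functor accounts for all morphisms which survive the rotation of the endpoints. The non-peripheral $\tau$-periodic complexes which map to these components come from closed curves on the same surface.
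\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The derived category of a gentle algebra is described by a marked surface with a line field \cite{HKK,OPS,LP}. Amiot, Plamondon and Schroll \cite{APS}, and independently Opper \cite{Op1}, showed that this surface is a complete derived invariant. Their theorem has been extended to graded gentle algebras \cite{JSW,Op2}, and the model has been extended to skew-gentle algebras by allowing orbifold points \cite{QZZ,BSW}. In all of these works the surface is read off from a special presentation of the algebra. In this paper we ask which property of the derived category of an \emph{arbitrary} algebra forces a surface to be present.

Auslander--Reiten theory suggests an answer. The two middle terms of the Auslander--Reiten triangle of an arc are obtained by moving one endpoint or the other along the boundary \cite{Bob,OPS}. The two moves commute, so that a typical arc lies in a component of type $\ZA$. Such components also occur over wild algebras (Example~\ref{ex:wild}). For blocks of group algebras, a stable component of this type forces the block to be tame \cite{Erd}. For derived categories, the general results of \cite{Sch,DPW} concern components of Dynkin or Euclidean tree class, or of bounded size. We know of no earlier description of the components of type $\ZA$ of an arbitrary algebra.

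We show that they always come from arcs. Let $\Gamma_1,\dots,\Gamma_n$ be such components. Call a component \emph{peripheral} if it contains a shift of the cone of an irreducible morphism of some $\Gamma_i$. For $X=X_1\oplus\dots\oplus X_n$ with $X_i\in\Gamma_i$, let $N(X)$ be the span of the morphisms $X_i\to X_j[d]$ which factor through every irreducible morphism from an indecomposable object to $X_j[d]$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be a finite-dimensional Iwanaga--Gorenstein algebra, for instance an algebra of finite global dimension. Let $\Gamma_1,\dots,\Gamma_n$ be Auslander--Reiten components of type $\ZA$ of $\per A$, no two of which differ by a shift. Let $P\cong\tau P$ be a perfect complex, possibly zero. Assume that each indecomposable summand of $P$ lies outside the peripheral components and has a non-zero morphism to a shift of an object of some $\Gamma_i$.

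Then there are objects $X_i\in\Gamma_i$, a graded skew-gentle algebra $\Lambda$, an exact functor
\[\Phi:\per\Lambda\longrightarrow\per A,\]
and objects $Y_1,\dots,Y_n,Q$ generating $\per\Lambda$ as a thick subcategory, such that:
\begin{enumerate}
\item the $Y_i$ are arcs with $2n$ distinct endpoints, $Q$ is closed, $\Phi Y_i\cong X_i$ and $\Phi Q\cong P$;
\item $\Phi$ maps the graded endomorphism algebra of $\bigoplus Y_i$ isomorphically onto the subalgebra $k^n\oplus N(X)$ of the graded endomorphism algebra of $X$;
\item $\Phi$ is bijective on $\Hom(Q,Y)$ and on $\Hom(Y,Q)$ for every $Y\in\per\Lambda$.
\end{enumerate}
\end{theorem}

Arcs and closed objects are defined algebraically in Section~\ref{sec:arcs}. Part (2) says that $N(X)$ consists of the morphisms given by the interior crossings of the arcs. The space $N(X)$ is not an artefact of the choice of the $X_i$: it is the stable image of the spaces of morphisms between the components under repeated rotation of the endpoints (Remark~\ref{rem:stable}). By part (3), the thick subcategory generated by $P$ embeds fully faithfully in $\per\Lambda$, even when $A$ is wild.

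The model for this statement is the theory of JSJ decompositions, in which crossing cyclic splittings of a group are shown to fill a $2$-orbifold \cite{RS}. We prove the analogous existence statement for finite families. We do not prove that a single surface of finite type carries all components at once, and we do not treat components of type $\bZ D_\infty$.

The proof has two halves. In the first we choose the $X_i$, and enlarge the category by exceptional objects until $\tau$ acts on lifts of the $X_i$ as a mutation. This rests on the factorisation property of irreducible morphisms due to Auslander and Reiten \cite{ARS}. In the second we show that an object on which $\tau$ acts as a mutation generates the perfect derived category of a graded skew-gentle algebra (Theorem~\ref{thm:twist}). The duality used there is a twisted form of a relative Calabi--Yau structure \cite{BrD}. It produces Lagrangian subalgebras of matrix algebras, in the spirit of \cite{BeD}, and these give the orders of the arcs around the marked points. In \cite{APS}, dissections are supplied by silting objects. None is available here, and we use a cut-and-paste argument on shortest generators instead.

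The paper is organised as follows. In Section~\ref{sec:ends} we study the two ends of a component and choose the objects $X_i$. The category is enlarged in Section~\ref{sec:ext}. Section~\ref{sec:arcs} constructs a dissection, and Section~\ref{sec:formal} shows that it can be chosen with a formal endomorphism algebra. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which ends with consequences and an example.

\section*{Conventions}

The field $k$ is algebraically closed, of any characteristic. The letter $\cC$ denotes a category $\per R$ with a Serre functor $\bS$, where $R=k^m\oplus J$ is a finite-dimensional dg algebra and $J$ is a nilpotent dg ideal. This class of categories is closed under taking opposites, and contains $\per A$ for $A$ Iwanaga--Gorenstein. The category $\cC$ has Auslander--Reiten triangles, with $\tau=\bS[-1]$ \cite{RVdB}.

We put $[Y,Z]=\bigoplus_d\Hom(Y,Z[d])$ and $h(Y,Z)=\dim[Y,Z]$. A \emph{morphism} is a homogeneous element of any degree, and we omit shifts and signs which play no role. The symbol $\cong$ refers to degree zero, and $\fib=\cone[-1]$. The Serre trace is $\tr:[Y,\bS Y]\to k$. For $Y$ indecomposable, the \emph{Auslander--Reiten class} $Y\to\bS Y$ spans the socle of the functor $[-,\bS Y]$.

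We write $\rad^\infty=\bigcap_p\rad^p$. The functors $\rad^p(-,Y)$ are finitely generated, so $\rad^p(-,Y)=\rad^{p+1}(-,Y)$ forces both to vanish. If $Y$ and $Z$ are indecomposable and no shift of $Z$ lies in the component of $Y$, then $[Z,Y]=\rad^\infty(Z,Y)$.

\section{The ends of a component}\label{sec:ends}

\subsection{Squares}

\begin{definition}
A \emph{square} on an indecomposable object $X$ is an Auslander--Reiten triangle
\[\tau X\xrightarrow{(n_e,\,n_{\bar e})}M_e\oplus M_{\bar e}\xrightarrow{(m_e,\,m_{\bar e})}X\longrightarrow\bS X\]
with $M_e$ and $M_{\bar e}$ non-zero. The labels $e$ and $\bar e$ are its \emph{ends}. The cone $c_e:X\to B_e$ of $m_e$ is the \emph{boundary} at $e$.
\end{definition}

Put $t=m_en_e=-m_{\bar e}n_{\bar e}$. Since the square is homotopy cartesian, there are triangles
\begin{equation}\label{eq:tri}
\begin{gathered}
\tau X\xrightarrow{\ t\ }X\xrightarrow{(c_e,\,c_{\bar e})}B_e\oplus B_{\bar e}\xrightarrow{(b_e,\,b_{\bar e})}\bS X,\\
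\tau X\xrightarrow{n_{\bar e}}M_{\bar e}\xrightarrow{c_em_{\bar e}}B_e\xrightarrow{\ b_e\ }\bS X,
\end{gathered}
\end{equation}
and $b_ec_e$ is the Auslander--Reiten class. Conversely, a triangle of the first form in which $b_ec_e$ is the Auslander--Reiten class gives a square, with $M_e=\fib(c_e)$.

To \emph{regauge} the end $e$ by $\chi:M_e\to M_{\bar e}$ is to replace $m_e$ by $m_e+m_{\bar e}\chi$ and $n_{\bar e}$ by $n_{\bar e}-\chi n_e$. This changes $B_e$, but not $B_{\bar e}$, $c_{\bar e}$ or $b_{\bar e}$.

A morphism to $X$ \emph{lifts along} $e$ if it factors through $m_e$. A morphism from $X$ \emph{extends along} $e$ if it factors through $\tau^{-1}n_{\bar e}$. These two notions are exchanged in the opposite category. A morphism $z:Z\to B_e$ is \emph{low} if $b_ez=0$, and \emph{high} otherwise.

\begin{lemma}\label{lem:waist}
\begin{enumerate}
\item Every low morphism factors through $c_em_{\bar e}$, and $c_e$ factors through every high morphism.
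\item If $g:B_e\to Z$ satisfies $gc_e\ne0$, then $b_e$ factors through $g$.
\item For an object $Z$, the following are equivalent: every $Z\to B_e$ is low; composition with $n_{\bar e}$ is injective on $[Z,\tau X]$; every $X\to Z$ extends along $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:tri}. If $b_ez\neq0$, the Auslander--Reiten class factors through it, say $b_ezy=b_ec_e$. Then $zy-c_e$ is low, so $zy=c_e(1+m_{\bar e}\varphi)$, and $1+m_{\bar e}\varphi$ is invertible. Part (2) is dual. Part (3) follows from \eqref{eq:tri} and Serre duality.
\end{proof}

\subsection{Boundary objects}

Let $\Gamma$ be a component of type $\ZA$. Its objects can be written $X_{i,j}$ with $i,j\in\bZ$, so that $\tau X_{i,j}=X_{i-1,j-1}$ and the middle term is $X_{i-1,j}\oplus X_{i,j-1}$. We call the two coordinates the \emph{ends} of $\Gamma$, and their values the \emph{positions} of the ends. Squares are labelled so that $M_e$ is obtained by lowering the position of $e$.

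We describe the first end; the second is symmetric. A square on $X_{0,0}$ gives $c^0:X_{0,0}\to B$. Every irreducible morphism of $\Gamma$ is a side of a square on its target, and of a square starting at its source. Opposite sides of a square have the same cone. We therefore obtain squares on all the $X_{0,j}$ with the same boundary $c^j:X_{0,j}\to B$, where $c^{j-1}$ is the composite of $c^j$ with an irreducible morphism. We call this choice a \emph{gauge} of the end. Each $c^j$ lies in $\rad^\infty$, and so does each connecting morphism $B\to X_{-1,j}[1]$.

The next lemma is related to \cite[Prop.~6.1]{HKR} and to \cite{Kra}.

\begin{lemma}\label{lem:B}
The object $B$ is indecomposable, and the middle term of its Auslander--Reiten triangle is not a sum of two non-zero objects. In particular, no shift of $B$ lies in a component of type $\ZA$.
\end{lemma}

\begin{proof}
Consider the square on $X=X_{0,0}$, and write $b,c$ for $b_e,c_e$. If $B$ were decomposable, neither of the two inclusions would factor through the other. They would be both low or both high, giving $b=0$ or $c=0$. So $B$ is indecomposable.

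If $\psi$ is a radical endomorphism of $B$, then $\psi c$ is low, since otherwise $c=\psi cy=\psi^pcy^p=0$ for large $p$. Hence $\tr(b\psi c)=0$. With $\delta=\bS^{-1}b$, this says that $c\delta:\bS^{-1}B\to B$ is the Auslander--Reiten class.

Let $m=\tau^{-1}n_{\bar e}:X\to X_{1,0}$. It satisfies $m\delta=0$, and its cone is $c'=\tau^{-1}c^{-1}$. By the octahedral axiom, $W=\cone(mm_e)$ is the middle term of the Auslander--Reiten triangle $B\xrightarrow{\iota}W\xrightarrow{\pi}\tau^{-1}B$, and there is $p:X_{1,0}\to W$ with $\pi p=c'$ and $pm=\iota c$.

Suppose $W=W_1\oplus W_2$ with both summands non-zero. The component $\pi_1$ is not in $\rad^\infty$, so it is high, and $c'=\pi_1y$. Thus $p-(y,0)=\iota z$ for some $z$, which gives $\iota_2(zm-c)=0$. The morphism $zm-c$ is high, because $(zm-c)\delta=-c\delta$ has non-zero trace. Therefore $\iota_2c=0$, and by symmetry $\iota_1c=0$. So $c=c\delta y'$ for some $y'$. As $\delta y'$ is nilpotent, $c=0$, a contradiction.
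\end{proof}

Put $B_p=\tau^{-p}B$. It is a boundary of each $X_{p,j}$.

\begin{lemma}\label{lem:vanish}
Let $Z$ be indecomposable, with no shift in the component of $B$, and let $j\in\bZ$. For all large $p$, every morphism $Z\to B_p$ factors through $X_{p,j}\to B_p$. Equivalently, every $\tau^pZ\to B$ factors through $c^{j-p}$.
\end{lemma}

\begin{proof}
Write $X_p=X_{p,j}$. The gauge gives squares on the $X_p$, with morphisms $c_p:X_p\to B_p$ and $b_p:B_p\to\bS X_p$, such that $\tau^{-1}b_p$ is the connecting morphism of the triangle $X_p\to X_{p+1}\to B_{p+1}$.

Starting from $Y_0=X_0$ and $Y_1=X_1$, we construct triangles $Y_{p-1}\to Y_p\xrightarrow{y_p}B_p$ with the following properties, where $W_p=\cone(Y_0\to Y_p)$:
\begin{enumerate}
\item[(i)] $y_p$ factors through $c_p$;
\item[(ii)] $w_p:W_p\to Y_0[1]$ lies in $\rad^\infty$;
\item[(iii)] the connecting morphism of $W_{p-1}\to W_p\xrightarrow{\pi_p}B_p$ is annihilated on both sides by a power of the radical.
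\end{enumerate}

Assume this has been done up to $p$. By (iii), all of $\rad^r(-,B_p)$ factors through $\pi_p$ for some $r$. If $\pi_p$ were in $\rad^\infty$, we would get $\rad^r(-,B_p)=\rad^{r+1}(-,B_p)=0$, although this functor contains $c_p$. So by Serre duality there is $\varepsilon:B_p\to\bS W_p$ which pairs non-trivially with $\pi_p$ and trivially with $\rad^\infty(W_p,B_p)$. It is annihilated on both sides by some $\rad^r$.

Define $W_{p+1}$ by the connecting morphism $\tau^{-1}\varepsilon$. For any $r'$ we can write $w_p=w''w'$ with $w'\in\rad^r$ and $w''\in\rad^{r'}$, and $w'$ extends to $W_{p+1}$. Taking $r'$ large, we extend $w_p$ to some $w_{p+1}\in\rad^\infty$. Put $Y_{p+1}=\fib(w_{p+1})$. The connecting morphism of $Y_p\to Y_{p+1}\to B_{p+1}$ is $\tau^{-1}\varepsilon'$ for a lift $\varepsilon':B_p\to\bS Y_p$ of $\varepsilon$.

Write $y_p=c_pf$. Then
\[\tr(\bS f\circ\varepsilon'c_p)=\tr(\varepsilon'y_p)=\tr(\varepsilon\pi_p)\neq0.\]
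By Lemma~\ref{lem:waist}(2), $b_p$ factors through $\varepsilon'$. Hence $\tau^{-1}b_p\circ y_{p+1}=0$, which is (i).

Now let $r_p$ be the rank of $[Z,B_p]\to[Z,Y_{p-1}]$. Since $[Z,B_p]=\rad^\infty(Z,B_p)$, property (iii) gives $h(Z,W_p)=\sum_{i=1}^ph(Z,B_i)$. Therefore
\[h(Z,Y_p)=h(Z,Y_0)+h(Z,W_p)-2\sum_{i=1}^pr_i.\]
As $h(Z,W_p)\le h(Z,Y_0)+h(Z,Y_p)$, we obtain $\sum_ir_i\le h(Z,Y_0)$. So $r_p=0$ for large $p$, and we conclude by (i).
\end{proof}

\begin{corollary}\label{cor:shift}
\begin{enumerate}
\item The pairs $(a,b)$ such that $X_{a,b}$ is a shift of $X_{0,0}$ form a subgroup of $\bZ^2$, and its non-zero elements satisfy $ab<0$.
\item Let $P\cong\tau P$ have no summand in a peripheral component. Then every irreducible morphism of $\Gamma$ induces a bijection on $[P,-]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A non-zero shift fixes no object. If it preserves $\Gamma$, it acts as a translation, or as $(i,j)\mapsto(j+a,i+b)$. In the second case its square is the translation by $(a+b,a+b)$. By symmetry it thus suffices to exclude translations by $(a,b)$ with $a>0$ and $b\ge0$. For such a translation, the morphisms $X_{pa,pb}\to B_{pa}$ start at shifts of $X_{0,0}$ and do not factor through $X_{pa,-1}\to B_{pa}$. This contradicts Lemmas~\ref{lem:B} and~\ref{lem:vanish}.

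(2) By Lemma~\ref{lem:vanish}, every $P\to B$ factors through all the $c^j$. So irreducible morphisms of $\Gamma$ are injective on $[P,-]$. Dually they are injective on $[-,P]$, hence surjective on $[P,-]$ by Serre duality.
\end{proof}

\subsection{Centred objects}

\begin{definition}\label{def:centred}
Let $X=X_1\oplus\dots\oplus X_n$, where the $X_i$ are indecomposable, pairwise non-isomorphic up to shift, and equipped with squares. Let $P\cong\tau P$. The pair $(X,P)$ is \emph{centred} if there is no irreducible morphism between shifts of the $X_i$, and if, after any sequence of regaugings, each end $e$ of each $X_i$ satisfies:
\begin{enumerate}
\item[(C1)] every morphism $X_i\to\tau X$ extends along $e$;
\item[(C2)] every morphism $\tau^{-1}X\to X_i$ lifts along $e$;
\item[(C3)] $[P,B_e]=0$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:waist}(3) and its dual, (C1) says that composition with each $n_e$ is injective on $[\tau X,\tau X_i]$, and (C2) says that composition with each $m_e$ is injective on $[X_i,X]$. The definition is self-dual.

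\begin{proposition}\label{prop:centred}
Let $\Gamma_1,\dots,\Gamma_n$ be components of type $\ZA$, no two of which differ by a shift, and let $P\cong\tau P$ have no summand in a peripheral component. Then there are $X_i\in\Gamma_i$ such that $(X,P)$ is centred. Moreover, \textup{(C1)} and \textup{(C2)} hold with $\tau$ replaced by $\tau^p$, for every $p\ge1$.
\end{proposition}

\begin{proof}
Fix an end $f$ with a gauge $c^j:X_{0,j}\to B$. Call $z:Z\to B$ \emph{very high} if all the $c^j$ factor through it. By Lemma~\ref{lem:waist}, any other morphism factors through some $c^j$. If $Z$ is indecomposable and $j'$ is the largest index such that $c^{j'}$ factors through $z$, then $z$ and $c^{j'}$ factor through each other. Hence:
\begin{itemize}
\item[($*$)] if $c^j$ factors through $z$, then $z$ is very high, or $Z$ is a shift of $X_{0,j'}$ for some $j'\ge j$.
\end{itemize}

\emph{Step 1: the numbers $a_{ef}$.} Say that an end $e$ \emph{rises at} $a$ if there are an object $Z$ with $e$ in position $a$, a square on $Z$, and a very high $z:Z\to B$ such that $zm_e$ is not very high.

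In this situation $zm_{\bar e}$ is very high. Indeed, $c^j=zy_j$ with $y_j$ non-invertible, so $c^j$ factors through $(zm_e,zm_{\bar e})$, and the $c^j$ cannot all factor through a single one of them. Thus $zm_e$ factors through $zm_{\bar e}$. After regauging $e$ we have $zm_e=0$, that is, $z=\psi c_e$.

Extend this square to a gauge of $e$, and repeat the argument while lowering the position of $\bar e$. We see that $\psi c_e$ is very high for every position of $\bar e$. In particular, the object in position $(a,a)$ has a very high morphism to $B$. By Lemmas~\ref{lem:B} and~\ref{lem:vanish}, $a$ is bounded below. Let $a_{ef}\in\bZ\cup\{\infty\}$ be the least $a$ at which $e$ rises.

Suppose the ends $e,\bar e$ of $Z$ are in positions less than $a_{ef}$ and $a_{\bar ef}$. Then there is no very high morphism $Z\to B$. Such a morphism would stay very high along every path of irreducible morphisms ending at $Z$, and so give very high morphisms from all the $\tau^pZ$.

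\emph{Step 2: independence of the gauge.} Consider morphisms $\varphi:Y\to Z$, where $Y$ has $f$ in position $0$ and $\bar f$ in a position $\ge r$, while $Z$ has $e$ in position $a$ and $\bar e$ in a position $\le-r$. For $a$ fixed and $r$ large, Corollary~\ref{cor:shift}(1) excludes the second alternative of ($*$). By Step~1 and Lemma~\ref{lem:waist}(3), $a_{ef}$ is therefore the least $a$ such that, for arbitrarily large $r$, some $\varphi$ does not extend along $f$.

Apply Step~1 in the opposite category, with any gauge of $e$. It gives a number $a^*_{fe}$, which is the least $a$ such that, for arbitrarily large $r$, some $\varphi$ does not lift along $e$. If $a=a_{ef}$ and $r$ is large, a morphism which does not extend cannot lift, because its lift would not extend either. Hence $a^*_{fe}\le a_{ef}$, and dually $a_{ef}\le a^*_{fe}$. So these numbers are equal and do not depend on the gauges.

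\emph{Step 3: there is no negative cycle.} Suppose that $e_0,e_1,\dots$ is a periodic sequence of ends such that the sum of the $a_{e_{i+1}e_i}$ over a period is negative. Start with a gauge of $e_0$, with boundary $B^{(0)}$. By Steps 1 and 2 we find successively gauges of $e_1,e_2,\dots$, and morphisms $\psi_i:B^{(i)}\to B^{(i-1)}$ with $\psi_ic_{e_i}$ very high. Here $B^{(i)}$ is the boundary of $e_i$ in position $q_i=\sum_{l<i}a_{e_{l+1}e_l}$.

Composition with $\psi_i$ preserves very high morphisms. So the object in position $(q_i,q_i)$ of the component of $e_i$ has a very high morphism to $B^{(0)}$. Since $q_i\to-\infty$, this contradicts Lemma~\ref{lem:vanish}.

\emph{Step 4: conclusion.} By Step~3 there are integers $p_e$ with $p_e-p_f\le a_{ef}$ for all $e,f$. Let $X_i\in\Gamma_i$ have its ends in these positions, and let $p\ge1$. By Step~1, no morphism $\tau^pX_i\to B_f$ is very high, whatever the square. By ($*$) and Corollary~\ref{cor:shift}(1), they are all low. This is (C1), and (C2) follows dually because $a^*_{fe}=a_{ef}$. The remaining conditions follow from Corollary~\ref{cor:shift}.
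\end{proof}

\section{Separating the ends}\label{sec:ext}

In this section $(X,P)$ is a centred pair in $\cC$. We put
\[N(X)=\{\varphi\in[X,X]: c_e\varphi=0\text{ for all }e\}=t\,[X,\tau X].\]
Lemma~\ref{lem:count} shows that this agrees with the definition in the Introduction. Our aim is the following result. On a surface, it amounts to adding marked points until each end has a boundary segment of its own.

\begin{theorem}\label{thm:ext}
There are a category $\cC^+\supset\cC$ as in the Conventions, an exact functor $\pi:\cC^+\to\cC$ which is the identity on $\cC$, objects $X_i^+$ with $\pi X_i^+=X_i$, and objects $E_e$ indexed by the ends, such that in $\cC^+$:
\begin{enumerate}
\item $[E_e,E_e]=k$, $[E_e,E_f]=0$ for $e\ne f$, and $[E_e,X^+\oplus P]=0$;
\item $h(X_i^+,E_e)$ is $1$ if $e$ is an end of $X_i$ and $0$ otherwise, and $\tau X^+\cong\fib(X^+\to\bigoplus_eE_e)$;
\item $\pi$ maps $[X^+,X^+]$ isomorphically onto $k^n\oplus N(X)$;
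\item $\tau P\cong P$, $[P,E_e]=0$, and $\pi$ is bijective on $[P,Y]$ and $[Y,P]$ for all $Y$.
\end{enumerate}
\end{theorem}

\subsection{Choosing an end and a gauge}

Let $\fl_e$ be the dimension of the space of low morphisms $X\to B_e$. This space is $c_e\rad[X,X]$. Define $\fh_e\geq0$ by $h(X,B_e)=\fl_e+1+\fh_e$. The morphisms $X\to X_i$ which lift along $e$ have codimension $\fl_e+1$. By Serre duality, the morphisms $X_i\to X$ which extend along $e$ have codimension $\fh_e+1$. So $\fl_e$ and $\fh_e$ are exchanged in the opposite category.

\begin{lemma}\label{lem:count}
The space $N(X)$ is unchanged by regauging, and $\sum_e\fl_e=\sum_e\fh_e$.
\end{lemma}

\begin{proof}
Let $N'$ be the space of endomorphisms which extend along all ends, for a second choice of gauges. Then $N(X)=t[X,\tau X]\subset N'$ by (C1), and dually $N'\subset N(X)$ by (C2).

By Serre duality $h(X,\tau X)=h(X,X)$. So by \eqref{eq:tri}, the image of $[X,X]$ in $\bigoplus_e[X,B_e]$ has half the dimension of that space. The image contains all low morphisms, and is spanned modulo them by the images of the $n$ identities. Hence $2(n+\sum\fl_e)=2n+\sum(\fl_e+\fh_e)$.
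\end{proof}

\begin{lemma}\label{lem:split}
Let $e,\bar e$ be the ends of $X_i$. Every $z:X_i\to B_f$ is a sum $z_e+z_{\bar e}$ with $z_em_e$ and $z_{\bar e}m_{\bar e}$ low. If $zm_e$ and $zm_{\bar e}$ are both low, then $z$ is a multiple of $c_f$ plus a low morphism.
\end{lemma}

\begin{proof}
By (C1), $zt$ is low, so $zt=c_fm_{\bar f}y$. The morphism $y:\tau X_i\to M_{\bar f}$ is not a split monomorphism, as there is no irreducible morphism between shifts of the $X_j$. Hence $zt=y_en_e+y_{\bar e}n_{\bar e}$ with $y_e$ and $y_{\bar e}$ low. The pair $(zm_e-y_e,-y_{\bar e})$ vanishes on $\tau X_i$, so it is $(z_{\bar e}m_e,z_{\bar e}m_{\bar e})$ for some $z_{\bar e}$. Put $z_e=z-z_{\bar e}$.

In the second assertion, $b_fz$ is annihilated by the radical, so it is a multiple of $b_fc_f$.
\end{proof}

\begin{lemma}\label{lem:choice}
If some $\fh_e$ is non-zero, then after regauging there is an end $f$ with $\fl_f=0<\fh_f$.
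\end{lemma}

\begin{proof}
The hypothesis is self-dual by Lemma~\ref{lem:count}, so it suffices to obtain $\fh_e=0<\fl_e$. Let $\fh_f>0$. By Lemma~\ref{lem:split} there are $z:X_i\to B_f$ and an end $e$ with $zm_e$ low and $zm_{\bar e}$ high. Regauge $e$ so that $z=\psi c_e$. Then $c_f=zm_{\bar e}y=\psi c_e\varphi$, where $\varphi=m_{\bar e}y$ is radical. Thus $\fl_e>0$.

If $\fh_e>0$ in the new gauge, repeat with $e$ in place of $f$. After $p$ steps we have $c_f=\psi_1\cdots\psi_p\,c\,\varphi_p\cdots\varphi_1$ for some boundary morphism $c$. The process stops, since $\rad[X,X]$ is nilpotent.
\end{proof}

Assume from now on that $\fl_f=0$, where $f$ and $g=\bar f$ are the ends of $X_1$. Write $B,b,c$ for $B_f,b_f,c_f$. Then composition with $b$ is injective on $[X,B]$, and
\[[X,B]=kc\oplus U,\qquad U=\{z:\tr(bz)=0\},\qquad\dim U=\fh_f.\]

\begin{lemma}\label{lem:gauge}
After regauging ends other than $f$, we have $U=\bigoplus_{e\ne f}U_e$, where the elements of $U_e$ factor through $c_e$.
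\end{lemma}

\begin{proof}
For an end $e$ of $X_i$, let $U_e$ consist of the $z\in U\cap[X_i,B]$ with $zm_e$ low. By Lemma~\ref{lem:split}, $U=\bigoplus_eU_e$, and $z\mapsto bzm_{\bar e}$ is injective on $U_e$. If $0\ne z\in U_f$, then $c=zm_gy$. Since $\fl_f=0$, the endomorphism $m_gy$ factors through $m_f$, and $c$ would be low. So $U_f=0$.

Let $z_1,z_2,\dots$ be a homogeneous basis of $U_e$, and write $z_am_e=cm_gy_a$. By Serre duality there are $v_a:X_1\to M_{\bar e}$ with
\[z_{a'}m_{\bar e}v_a\in\delta_{aa'}c+U_g.\]

First let $e=g$. Choose the basis so that $z_a\rad[X_1,X_1]$ lies in the span of $c,z_1,\dots,z_{a-1}$. Suppose that $z_1,\dots,z_{a-1}$ annihilate $m_g$. For $a'\le a$ we then have $z_{a'}m_fv_am_gy_a=\delta_{aa'}cm_gy_a$. So $z_1,\dots,z_a$ annihilate $m_g-m_fv_am_gy_a$, and the other basis vectors are still low on it. By induction we reach $U_gm_g=0$.

For each remaining end $e$ in turn, replace $m_e$ by $m_e-m_{\bar e}\sum_av_am_gy_a$. Since $U_gm_g=0$, this gives $U_em_e=0$.
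\end{proof}

\subsection{Adding a boundary segment}

Represent $B$ by a finite-dimensional cofibrant dg module, and let $\cC^+$ be the perfect derived category of the one-point extension of $R$ by $B$. It is generated by $\cC$ and an object $E$ with $[E,E]=k$ and $[E,\cC]=0$. There is a morphism $B\to E$ inducing $[Z,B]\cong[Z,E]$ for $Z\in\cC$.

The inclusion of $\cC$ has a left adjoint $\pi$ with $\pi E=0$, and a right adjoint $\rho$ with $\rho E=B$. There is a natural transformation $\rho\to\pi$. The category $\cC^+$ has a Serre functor $\bS^+$ \cite{BK}, and $\rho\bS^+\cong\bS\pi$ by adjunction.

Let $V=\bigoplus V_e$ be the dual of $U=\bigoplus U_e$. Factor the elements of $U_e$ linearly through $c_e$, and compose with $B\to E$. This allows us to define
\[X^+=\fib(X\to V\otimes E),\qquad B_e^+=\fib(B_e\to V_e\otimes E)\ \ (e\ne f),\qquad B_f^+=E,\]
with induced morphisms $c_e^+:X^+\to B_e^+$. We have $X^+=\bigoplus X_i^+$.

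\begin{lemma}\label{lem:step}
The $c_e^+$ define squares on the $X_i^+$, and $(X^+,P)$ is centred. The functor $\pi$ embeds $[X^+,X^+]$ in $[X,X]$ with codimension $\fh_f$, and maps $N(X^+)$ onto $N(X)$. It is bijective on $[P,Y]$ and $[Y,P]$ for all $Y\in\cC^+$.
\end{lemma}

\begin{proof}
\emph{Morphisms.} We have $[X^+,E]=[X,B]/U=kc_f^+$. The map $[X,X]=[X^+,X]\to[X^+,V\otimes E]=V$ sends $\varphi$ to the linear form $z\mapsto\tr(bz\varphi)$, up to a scalar. It is onto by Serre duality, since $b$ is injective on $U$. So $[X^+,X^+]$ is its kernel. In the same way $\pi$ is injective on $[X^+,B_e^+]$ for $e\neq f$. In particular the $X_i^+$ are indecomposable and pairwise non-isomorphic up to shift.

Every element of $N(X)$ lies in this kernel. Moreover $c_e^+\varphi=0$ if and only if $c_e\pi\varphi=0$; for $e=f$ this uses $c[X,X]=kc$. Hence $\pi N(X^+)=N(X)$.

The last assertion of the lemma follows from $[P,E]=[P,B]=0$ and $[E,P]=0$. It also gives $\bS^+P\cong\bS P$.

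\emph{Squares.} The fibre of $X^+\to\bigoplus_eB_e^+$ is $Y=\fib(X\to E\oplus\bigoplus_{e\ne f}B_e)$. Thus $\rho Y=\tau X$ and $[E,Y]=k$. The kernel of
\[[X,\bS X]=[X,Y[1]]\longrightarrow[X^+,Y[1]]\]
consists of the composites $X\to V\otimes E\to Y[1]$, so it is $bU$. The trace vanishes on $bU$. It therefore extends to a linear form on $\Hom(X^+,Y[1])$, which defines a morphism $Y[1]\to\bS^+X^+$. This morphism is bijective on $[Z,-]$ for $Z\in\cC$, by Serre duality in $\cC$. It is bijective on $[E,-]$ because $\tr(bc)\ne0$. Hence it is an isomorphism, and the construction can be done one summand at a time.

It remains to see that $b_e^+c_e^+$ is the Auslander--Reiten class for one end $e$ of each $X_i^+$. For $i=1$ take $e=f$. The spaces $[X_1^+,E]$ and $[E,\bS^+X_1^+]$ are dual lines spanned by $c_f^+$ and $b_f^+$, and the radical annihilates them. For $i\ne1$ we have $[X_i^+,E]=0$ and $\bS^+X_i^+=\bS X_i$, and $\tr(b_e^+c_e^+\varphi)=\tr(b_ec_e\pi\varphi)$.

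\emph{Regauging.} There are morphisms $\rho M_e^+\xrightarrow{\alpha_e}M_e\xrightarrow{\beta_e}\pi M_e^+$, whose composite is the natural one, such that
\begin{equation}\label{eq:over}
n_e=\alpha_e\circ\rho n_e^+,\qquad m_e=\pi m_e^+\circ\beta_e.
\end{equation}
For $e\ne f$, the morphism $\beta_e$ is invertible. So is $\alpha_g$, because $M_g^+=M_g$. For $e=f$, we have $\pi M_f^+=X_1$ and $\beta_f=m_f$, and $\alpha_f$ is the map $\fib(\rho X_1^+\to B)\to\fib(X_1\to B)$.

Let $\chi:M_e^+\to M_{\bar e}^+$. If $e=g$, put $\chi'=\alpha_f\circ\rho\chi\circ\alpha_g^{-1}$. Otherwise put $\chi'=\beta_{\bar e}^{-1}\circ\pi\chi\circ\beta_e$. By naturality, \eqref{eq:over} is preserved when we regauge by $\chi$ in $\cC^+$ and by $\chi'$ in $\cC$. So we may assume \eqref{eq:over} after any sequence of regaugings of $X^+$.

\emph{The pair is centred.} If $\varphi\in[X_i^+,X^+]$ and $\varphi m_e^+=0$, then $\pi\varphi\circ m_e=0$, so $\varphi=0$. This is (C2). Condition (C1) follows in the same way, since $\rho\bS^+\cong\bS\pi$ shows that $\rho$ is injective on $[\tau X^+,\tau X^+]$. Each $\beta_e$ is bijective on $[P,-]$, which gives (C3).

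Finally, suppose a shift of $X_j^+$ is a summand of $M_e^+$. Applying $\pi$ shows that $e=f$ and $j=1$. Then $m_f^+$ restricts to a radical endomorphism of $X_1^+$ whose image under $\pi$ is invertible, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
As long as some $\fh_e$ is non-zero, apply Lemmas~\ref{lem:choice}, \ref{lem:gauge} and~\ref{lem:step}. This lowers $h(X,X)$ and preserves $N(X)$. After finitely many steps all $\fh_e$ vanish, and so do all $\fl_e$ by Lemma~\ref{lem:count}. Then $[X,B_e]=kc_e$ and $[X,X]=k^n\oplus N(X)$.

Now apply Lemma~\ref{lem:step} once for each end. Here $V=0$, so $X$ and the other boundaries do not change, while $B_e$ is replaced by the new object $E_e$. An object added later has no morphism to those added earlier. If $E_e$ is added before $E_f$, then $[E_e,E_f]=[E_e,B_f]=0$. Let $\pi$ be the composite of all the left adjoints.
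\end{proof}

\section{Arcs and dissections}\label{sec:arcs}

\subsection{Skew-gentle algebras}\label{sub:skew}

We describe skew-gentle algebras inside matrix algebras, in the manner of \cite{BuD}. Let $O_1,\dots,O_r$ be finite totally ordered sets whose elements have integer degrees, and let $x\mapsto\bar x$ be an involution without fixed points of their disjoint union. Declare some orbits to be \emph{special}; these must consist of two consecutive elements of the same degree. Let $H=\prod_a\End(kO_a)$, and let $e_{yx}$ be the matrix unit sending $x$ to $y$. Let $\Lambda\subset H$ be spanned by the elements
\begin{itemize}
\item $e_{xx}+e_{\bar x\bar x}$, for all $x$;
\item $e_{yx}$, for $x<y$ with $\{x,y\}$ not special;
\item $e_{yx}+e_{yy}$, for $x<y$ with $\{x,y\}$ special.
\end{itemize}

Then $\Lambda$ is a graded skew-gentle algebra. Its vertices are the orbits, its arrows are the pairs of consecutive elements, and the special orbits give idempotent loops. It is gentle if there is no special orbit.

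In the surface model \cite{OPS,QZZ}, $O_a$ is the set of ends of arcs of the dissection at the $a$-th marked point. The functor $-\otimes^{\mathbf L}_\Lambda kO_a$ counts the ends of a curve at that point. This explains the terminology below; the proofs do not use the model.

\subsection{The translation as a mutation}

Let $E_1,\dots,E_r\in\cC$ satisfy $[E_a,E_a]=k$ and $[E_a,E_b]=0$ for $a\ne b$. For an object $Y$ with $[E_a,Y]=0$ for all $a$, put
\[F_aY=[Y,E_a]^\vee,\qquad\mu Y=\fib\Big(Y\to\bigoplus_aF_aY\otimes E_a\Big).\]
The mutation $\mu$ is exact and fully faithful on such objects \cite{BK}. Write $F=(F_1,\dots,F_r)$. We call $\sum_a\dim F_aY$ the \emph{number of ends} of $Y$, and say that $Y$ is \emph{closed} if it is zero.

\begin{theorem}\label{thm:twist}
Let $X$ satisfy $[E_a,X]=0$ for all $a$, and $\mu X\cong\tau X$. Assume that every closed indecomposable summand of $X$ has a non-zero morphism to an indecomposable summand which is not closed. Then there are a graded skew-gentle algebra $\Lambda$ as above and an equivalence $\thick(X)\simeq\per\Lambda$ under which $F_a$ is the cohomology of $-\otimes^{\mathbf L}_\Lambda kO_a$.
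\end{theorem}

The proof occupies this section and the next. Put $\cL=\thick(X)$ and $\sigma=\tau^{-1}\mu$. Since $\sigma X\cong X$, the functor $\sigma$ is an autoequivalence of $\cL$. For $Y,Z\in\cL$, let $\fa(Y,Z)$ be the image and $I(Y,Z)$ the kernel of
\[[Y,Z]\longrightarrow\Hom(FY,FZ)=\prod_a\Hom(F_aY,F_aZ).\]
The elements of $I(Y,Z)$ are called \emph{interior}.

\begin{lemma}\label{lem:dual}
There is a natural isomorphism $F\sigma\cong F$ under which $\fa(Y,Z)$ is the orthogonal of $\fa(\sigma Z,Y)$ for the trace form. Moreover, $\dim I(Y,Z)=\dim I(\sigma Z,Y)$.
\end{lemma}

\begin{proof}
We have $F_a\sigma Z=[E_a,\bS\sigma Z]=[E_a,\mu Z[1]]=F_aZ$. The triangle defining $\mu Z$ gives an exact sequence
\[[\sigma Z,Y]^\vee\longrightarrow[Y,Z]\longrightarrow\Hom(FY,FZ)\longrightarrow[\sigma Z,Y]^\vee.\]
The last map sends $x$ to the form whose value at $\varphi$ is the Serre trace of
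\[\sigma Z\longrightarrow\bigoplus_aF_a\sigma Z\otimes E_a\xrightarrow{x\circ F\varphi}\bigoplus_aF_aZ\otimes E_a\longrightarrow\bS\sigma Z.\]
This is the trace of $x\circ F\varphi$, once the signs depending on the degree are absorbed in $F\sigma\cong F$. Both assertions follow.
\end{proof}

We will often use the following consequence of the long exact sequence. If $g:Y\to Z$ is interior and $I(T,Y)=I(T,Z)=0$, then $I(T,\cone g)=0$.

Let $\ell(Y)$ be the total dimension of the cohomology of $Y\otimes^{\mathbf L}_RR/J$. An indecomposable $Y$ is represented by an indecomposable cofibrant dg module whose differential vanishes modulo $J$, hence of dimension at most $\ell(Y)\dim R$. So the Harada--Sai lemma \cite{ARS} applies: \emph{sufficiently long composites of non-invertible morphisms between indecomposables with bounded $\ell$ vanish}. Note that $\ell$ is bounded on each $\sigma$-orbit of $\cL$, because $\sigma X\cong X$.

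\begin{lemma}\label{lem:tri}
Let $Y\in\cL$ be indecomposable and not closed. Either $Y$ has two ends and $\sigma Y\cong Y$, or $Y$ has one end, $\sigma^2Y\cong Y$, and $\fa(Y,\sigma Y)=\fa(\sigma Y,Y)=0$.
\end{lemma}

\begin{proof}
Let $d_a=\dim F_aY$ and $D=\sum_a\binom{d_a}2$. The algebra $\fa(Y,Y)$ is local, so its dimension is at most $D+1$. By Lemma~\ref{lem:dual},
\[\dim\fa(Y,Y)+\dim\fa(\sigma Y,Y)=2D+\sum_ad_a.\]

If $\sigma Y$ is a shift of $Y$, then $\sigma Y\cong Y$ since $F\sigma\cong F$. The two dimensions are equal, so $\sum d_a=2$.

Otherwise, a product of $p$ elements of $\fa(\sigma Y,Y)$ is induced by a composite of non-invertible morphisms $\sigma^pY\to\dots\to Y$. It vanishes for large $p$. Hence $\dim\fa(\sigma Y,Y)\le D$, so $\sum d_a=1$ and $\fa(\sigma Y,Y)=0$. Likewise $\fa(Y,\sigma Y)=0$, so that $\fa(\sigma^2Y,Y)\ne0$ by Lemma~\ref{lem:dual}. The Harada--Sai lemma now forces $\sigma^2Y\cong Y$.
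\end{proof}

\begin{definition}
An \emph{arc} is an indecomposable object of $\cL$ with two ends, or a sum $U\oplus\sigma U$ with $U$ indecomposable with one end. Arcs of the second kind are \emph{special}. A \emph{loop} is the sum of a finite $\sigma$-orbit of closed indecomposables. Arcs and loops are considered up to shift.

Two objects fixed by $\sigma$ \emph{cross} if there is a non-zero interior morphism between them. A \emph{dissection} is a finite set of arcs which generates $\cL$, and in which no arc crosses itself or another.
\end{definition}

Crossing is symmetric by Lemma~\ref{lem:dual}. Every object fixed by $\sigma$ is a sum of arcs and loops. If $Y$ and $Z$ cross, choose isomorphisms $\sigma Y\cong Y$ and $\sigma Z\cong Z$. Then $\sigma$ has a homogeneous eigenvector in $I(Y,Z)$, and its cone is fixed by $\sigma$.

\begin{lemma}\label{lem:order}
Let $W$ be the sum of finitely many distinct arcs. There are ordered homogeneous bases $O_a$ of the $F_aW$ for which $\fa(W,W)$ is the algebra $\Lambda$ of Section~\ref{sub:skew}. The orbits correspond to the arcs, and the special orbits to the special arcs.

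Up to shift, only finitely many indecomposables of $\cL$ with bounded $\ell$ are not closed.
\end{lemma}

\begin{proof}
Let there be $p$ arcs, $q$ of them special, and let $D=\sum_a\binom{\dim F_aW}{2}$. The algebra $\fa(W,W)$ has dimension $D+p$ by Lemma~\ref{lem:dual}, and its semisimple quotient is $k^{p+q}$. So its radical has dimension $D-q$.

Choose bases adapted to the indecomposable summands of $W$ and to composition series of the graded modules $F_aW$. The radical is strictly triangular. By Lemma~\ref{lem:tri}, it has no entry between the basis vectors $u,u'$ of a special arc. By dimension, it is spanned by all the other strictly triangular matrix units. As it is closed under products, $u$ and $u'$ are consecutive. Replace them by $u+u'<u$.

For the last assertion, infinitely many such objects would give arbitrarily long chains of ends in some $O_a$. The corresponding morphisms would have non-zero composites, against the Harada--Sai lemma.
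\end{proof}

\begin{lemma}\label{lem:flag}
Let $\sigma W\cong W$, and let $u$ be the induced automorphism of $FW$. Choose complete graded flags in the $F_aW$ which are stable under $u$. Let $\mathcal E\subset\End(W)$ be the algebra of degree zero endomorphisms preserving them. Then the image of $\mathcal E$ in the diagonal matrices is spanned by orthogonal idempotents of rank two.
\end{lemma}

\begin{proof}
Put $\fa=\fa(W,W)$, so that $\fa^\perp=\fa u$. Let $\fb$ be the stabiliser of the flags, and let $\fa'$ be the image of $\fa\cap\fb$ in the diagonal algebra $\fb/\fb^\perp$. The orthogonal of $\fa'$ is the image of $\fa^\perp\cap\fb$, which is $\fa'u$. So $\fa'$ has half the dimension of the diagonal algebra. It has no idempotent $\epsilon$ of rank one, since $\epsilon$ would not be orthogonal to $\epsilon u$.
\end{proof}

\subsection{Shortest generators}

Let $G$ be the sum of the finitely many arcs $Y$ with $\ell(Y)\le\ell(X)$. Define the \emph{size}
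\[|Y|=\big(\ell(Y),\,h(G,Y)\big)\in\bZ^2,\]
and order $\bZ^2$ lexicographically. Size is additive on direct sums, and $|\cone g|\le|Y|+|Z|$ for $g:Y\to Z$. This inequality is strict if $g\neq0$ and $Y$ is a summand of $G$.

\begin{lemma}\label{lem:loop}
Let $\gamma$ be a loop crossing an arc $Y$, with $\ell(Y)+\ell(\gamma)\le\ell(X)$. Then $\gamma$ lies in the thick subcategory generated by the arcs of size less than $|Y|+|\gamma|$.
\end{lemma}

\begin{proof}
We use induction on $|Y|+|\gamma|$, and may assume that $Y$ has minimal size among the arcs crossing $\gamma$. The cone of an eigenvector $g:Y\to\gamma$ is $Y'\oplus W_0$, with $Y'$ an arc and $W_0$ a sum of loops. We have $|Y'|+|W_0|<|Y|+|\gamma|$.

If $Y'$ did not cross $\gamma$, it would be a summand of $Y[1]$, and $g$ would vanish. So $|Y'|\ge|Y|$ and $|W_0|<|\gamma|$. A loop in $W_0$ which did not cross $Y$ would be a summand of $\gamma$, which is excluded by size. The induction hypothesis thus applies to the loops in $W_0$, and $\gamma\in\thick(Y,Y',W_0)$.
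\end{proof}

\begin{proposition}\label{prop:dissection}
The category $\cL$ has a dissection.
\end{proposition}

\begin{proof}
List the arcs of $G$ by increasing size. Call an arc \emph{reduced} if it is not in the thick subcategory generated by the preceding ones. The reduced arcs generate all arcs in $X$. By Lemma~\ref{lem:loop} they also generate its loops, so they generate $\cL$. We show that they do not cross.

Suppose that reduced arcs $Y$ and $Z$ cross, possibly with $Y=Z$. Choose $Y$ as early as possible in the list, so that $|Y|\le|Z|$. After shifting $Z$, an eigenvector in $I(Y,Z)$ gives a triangle
\[Y\longrightarrow Z\xrightarrow{\ \iota\ }W\xrightarrow{\ q\ }Y[1]\]
and an isomorphism $\sigma W\cong W$ compatible with $\iota$.

Apply Lemma~\ref{lem:flag} with flags passing through $FZ\subset FW$. Lift the two idempotents of rank two to orthogonal primitive idempotents $\epsilon_1,\epsilon_2$ of $\mathcal E$. This gives $W=W_1\oplus W_2\oplus W_0$ with $W_0$ closed. The functor $\sigma$ acts on $\mathcal E$, and trivially on its diagonal quotient, so $\sigma\epsilon_i$ is conjugate to $\epsilon_i$ in $\mathcal E$. By primitivity, $W_1$ and $W_2$ have no closed summand. Hence they are arcs, $W_0$ is a sum of loops, and
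\[|W_1|+|W_2|+|W_0|<|Y|+|Z|.\]

\emph{Case 1: $|W_1|\ge|Y|$ and $|W_2|\ge|Y|$.} Then $|W_1|$, $|W_2|$ and $|Y|+|W_0|$ are all less than $|Z|$. Each loop in $W_0$ crosses $Y$, since otherwise it would be a summand of $Z$. By Lemma~\ref{lem:loop}, $Z$ is generated by smaller arcs, a contradiction.

\emph{Case 2: $|W_1|<|Y|$, say.} Take $p\in\epsilon_1\mathcal E$ and $s\in\mathcal E\epsilon_1$ with $ps=\epsilon_1$, viewed as morphisms $W\to W_1\to W$. Put
\[Z'=\fib(p\iota:Z\to W_1),\qquad Y'=\fib(qs:W_1\to Y[1]),\qquad g=qsp\iota.\]
The morphism $Y'\to W_1$ factors through $p\iota$. So the octahedral axiom gives $\fib(g)\cong Y'\oplus Z'$. The morphism $g:Z\to Y[1]$ is interior, because $sp$ preserves $FZ$. Thus $Y'\oplus Z'$ has four ends.

By the choice of $Y$, a reduced arc $T$ preceding $Y$ crosses neither $Y$ nor $Z$. Hence $I(T,Y'\oplus Z')=0$. These arcs $T$ generate $W_1$. So a closed summand $\gamma$ of $Y'\oplus Z'$ has $[W_1,\gamma]=0$, and then $[\gamma,W_1]=0$ by Lemma~\ref{lem:dual}. It is therefore a summand of $Y\oplus Z$, so it is zero. Moreover $Y'$ and $Z'$ are non-zero, since $W_1$ is smaller than $Y$ and $Z$. They have an even number of ends, so each has two.

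We claim that $g\ne0$. Otherwise $sp\iota=\iota\varphi$ for some $\varphi\in\End(Z)$. Then $F\varphi$ is an idempotent preserving the flags of $FZ$, and it has rank one because $Z'$ has two ends. This contradicts Lemma~\ref{lem:flag} for $Z$. Consequently
\[|Y'|+|Z'|<|Y|+|Z|.\]

We now choose $p$ and $s$ generic. Then $ps$ is invertible on $W_1$, and normalising $s$ does not change $Y'$. If $U$ is indecomposable with Auslander--Reiten middle term $M$, the number of summands of $Z'$ which are shifts of $U$ is
\[\tfrac12\big(h(Z',\tau U)+h(Z',U)-h(Z',M)\big).\]
This number is constant for $p$ in a dense open subset of $\epsilon_1\mathcal E$. Since $\sigma\epsilon_1$ is conjugate to $\epsilon_1$, applying $\sigma$ to $Z'$ amounts to changing $p$ by a linear automorphism of $\epsilon_1\mathcal E$. So the generic values for $U$ and $\sigma U$ agree. By Lemma~\ref{lem:order}, only finitely many $U$ can occur. Thus $Z'$ is an arc, up to shifting its summands. The same holds for $Y'$.

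Finally $Z\in\thick(Z',W_1)$ and $Y\in\thick(Y',W_1)$, while $|Z'|<|Z|$ or $|Y'|<|Y|$. So one of $Y$ and $Z$ is not reduced, a contradiction.
\end{proof}

\section{The algebra of a dissection}\label{sec:formal}

Let $\Delta$ be a dissection. By Lemma~\ref{lem:order}, $F$ identifies the graded endomorphism algebra of the sum of its arcs with a skew-gentle algebra $\Lambda\subset H$. It remains to remove the higher products.

A \emph{corner} is a pair $(x,y)$ of consecutive elements of some $O_a$, with $x<y$. It is \emph{followed} by the corner starting at $\bar y$, if there is one. A cycle of corners is a \emph{closed face}, and a \emph{monogon} if it has length one. Each special orbit is a monogon. The two \emph{sides} of the arc $\{y,\bar y\}$ belong to the chains of corners which arrive at $y$ and at $\bar y$.

\begin{lemma}\label{lem:monogon}
There is a dissection all of whose closed faces are monogons.
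\end{lemma}

\begin{proof}
Choose $\Delta$ with the least number of non-special arcs, and subject to this with the least total length of closed faces. Suppose some closed face is not a monogon.

Among the arcs on such faces, some arc has a side which is in no closed face. Otherwise the set of their ends would be stable under taking successors in the $O_a$. So there is a corner $(x,y)$, in a closed face of length at least two, such that the other side of the arc $Y_1=\{y,\bar y\}$ is in no closed face. The arc $Y_1$ is not special, and differs from the arc $Y_0=\{x,\bar x\}$. Let $(v,\bar x)$ and $(\bar y,w)$ be the previous and the next corner. Both differ from $(x,y)$. Form the triangle
\[Y_0\xrightarrow{e_{yx}}Y_1\xrightarrow{\ \iota\ }Y'\xrightarrow{\ q\ }Y_0[1].\]

Let $T\in\Delta$. An interior morphism $T\to Y'$ lifts to a morphism $T\to Y_1$ whose image under $F$ lies in $ky$. By the description of $\Lambda$, the lift factors through $e_{yx}$. So $I(T,Y')=0$, and $I(Y',T)=0$ by Lemma~\ref{lem:dual}. In particular $Y'$ has no closed summand.

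Apply Lemma~\ref{lem:order} to $\Delta$ together with the arcs containing the summands of $Y'$. Regard the two ends of a special arc as having the same height; then no morphism lowers heights. Let $y'$ be the lowest end occurring in $\iota(\bar y)$, and let $x'$ be the highest end on which $Fq$ is non-zero. The morphism $e_{w\bar y}$ extends to $Y'$, and $e_{\bar xv}$ lifts to $Y'$. Hence
\[\bar y\le y'\le w,\qquad v\le x'\le\bar x.\]
If the two ends of $Y'$ do not have the same height, then $x'\ne y'$ because $q\iota=0$. So no end of $Y'$ lies strictly between $x$ and $y$. The argument of the previous paragraph therefore applies to the new summands of $Y'$ in place of $T$, and gives $I(Y',Y')=0$.

Replacing $Y_1$ by the arcs containing the summands of $Y'$ thus gives a dissection. By the choice of $Y_1$ we have $y\ne v,w$, so $Y_1$ is not one of these arcs. By minimality, $Y'$ is a new non-special arc, with one end in each of the corners $(v,\bar x)$ and $(\bar y,w)$. In the new dissection, the closed face has lost the corner $(x,y)$. The chain on the other side of $Y_1$ now runs along $Y'$ and $Y_0$, and is still not closed. The other faces are unchanged. This contradicts minimality.
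\end{proof}

The next computation follows the pattern of \cite{Sko}; see \cite{Op3} for the intrinsic formality of graded gentle algebras.

\begin{lemma}\label{lem:HH}
If all closed faces are monogons, then $\HH^p(\Lambda,H/\Lambda)$ vanishes in internal degree $1-p$ for every $p\ge2$.
\end{lemma}

\begin{proof}
Conjugation by diagonal matrices degenerates $\Lambda$ to the gentle subalgebra $\Lambda_0\subset H$ obtained by declaring no orbit special. By semicontinuity, it suffices to treat $\Lambda_0$.

Consider the linear form on $H$ which adds the diagonal entries, with opposite signs at $x$ and $\bar x$. It identifies $H/\Lambda_0$ with the dual of the bimodule $\Lambda_0$, with one action twisted by signs on the arrows. By Bardzell's resolution \cite{Bar}, our group is therefore dual to the homology in degree $p$ of the following complex. A basis consists of the closed paths $\omega\lambda$, where $\omega$ is a path of length $p$ in which consecutive arrows form relations, and $\lambda$ is a non-zero path of $\Lambda_0$. The differential moves the first or the last arrow of $\omega$ into $\lambda$, with signs.

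This complex splits according to the underlying cyclic word. For a word which occurs in a degree $p\geq2$, the relations are consecutive. If some junction of the word is not a relation, let $\omega_0$ be the subpath carrying all the relations. The summand has four basis vectors, given by $\omega_0$ with neither, one or both of its extreme arrows removed. It is a square of isomorphisms, hence acyclic.

Otherwise the word is a power of a monogon $\alpha$, so $\omega=\alpha^p$ and $\lambda$ is $1$ or $\alpha$. The dual cochain has internal degree $-p\deg\alpha-\deg\lambda$. This equals $1-p$ only if $p(1-\deg\alpha)=1$ or $(p+1)(1-\deg\alpha)=2$. Neither is possible for $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Take a dissection as in Lemma~\ref{lem:monogon}. Let $(\Lambda,m_2,m_3,\dots)$ be a minimal model of the dg endomorphism algebra of the sum of its arcs. The functor $F$ comes from a dg functor. It gives an $A_\infty$-morphism $(f_1,f_2,\dots)$ from this model to the graded algebra $H$, in which $f_1$ is the inclusion.

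Let $p\geq2$, and suppose $f_i=0$ for $2\le i<p$. The $A_\infty$-relations give $m_i=0$ for $3\le i\le p$, and $f_1m_{p+1}=\pm\delta f_p$, where $\delta$ is the Hochschild differential. So the class of $f_p$ modulo $\Lambda$ is a cocycle of internal degree $1-p$. By Lemma~\ref{lem:HH} it is a coboundary.

After a homotopy with a single component of arity $p-1$, the map $f_p$ takes values in $\Lambda$. After an $A_\infty$-isomorphism of the source, $f_p=0$. Neither operation changes the lower arities. In the limit $f$ is the strict inclusion $\Lambda\subset H$, and all higher products vanish. Hence $\cL\simeq\per\Lambda$, compatibly with $F$.
\end{proof}

\section{Surfaces for arbitrary algebras}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:centred}, choose $X_i\in\Gamma_i$ such that $(X,P)$ is centred. Every irreducible morphism from an indecomposable to $X_j$ is, up to an automorphism of its source, some $m_e$ after regauging. So the two definitions of $N(X)$ agree by Lemma~\ref{lem:count}. By Corollary~\ref{cor:shift}(2), each indecomposable summand of $P$ has a non-zero morphism to some $X_i$.

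Apply Theorem~\ref{thm:ext}. In $\cC^+$, the object $X^+\oplus P$ satisfies the hypotheses of Theorem~\ref{thm:twist} for the $2n$ objects $E_e$. The $X_i^+$ are arcs with distinct endpoints, and $P$ is closed. Let $\Phi$ be the composite
\[\per\Lambda\simeq\thick(X^+\oplus P)\xrightarrow{\ \pi\ }\per A,\]
and let $Y_i$ and $Q$ correspond to $X_i^+$ and $P$. Assertions (2) and (3) are parts (3) and (4) of Theorem~\ref{thm:ext}.
\end{proof}

\begin{remark}\label{rem:stable}
By the last assertion of Proposition~\ref{prop:centred}, for $p\ge1$ the translates of $t$ induce surjections $[X,\tau^{p+1}X]\to[X,\tau^pX]$ and injections $[X,\tau^{1-p}X]\to[X,\tau^{-p}X]$. So the image of $[X,\tau^pX]\to[X,\tau^{-p}X]$ is isomorphic to $N(X)$ for every $p\ge1$. In this sense $\Phi$ accounts for all morphisms which survive the rotation of the endpoints in both directions.
\end{remark}

\begin{corollary}
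In the situation of Theorem~\ref{thm:main}:
\begin{enumerate}
\item the category $\thick(P)$ is equivalent to a thick subcategory of $\per\Lambda$ consisting of closed objects;
\item if $N(X)$ is the whole radical of the graded endomorphism algebra of $X$, then $\thick(X\oplus P)\simeq\per\Lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
An exact functor which is bijective on the graded endomorphisms of an object is fully faithful on the thick subcategory it generates.
\end{proof}

\begin{example}\label{ex:wild}
Let $A_0$ be a gentle algebra of finite global dimension. Let $B$ be an $A_0$-module which corresponds to a boundary segment, on a boundary component $\partial$ of its surface. Let $A$ be the one-point extension of $A_0$ by $B^{\oplus3}$. Its quiver has three parallel arrows, so $A$ is wild.

Let $\Gamma$ be a component of type $\ZA$ of $\per A_0$ whose arcs have no endpoint on $\partial$. Its objects have no morphisms to $B$, so the Serre functors of $\per A_0$ and $\per A$ agree on them. Hence $\Gamma$ is also a component of $\per A$.

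Here the surface is visible in the construction of $A$. Theorem~\ref{thm:main} produces one from the shape of the component alone.
\end{example}

\end{document}
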